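\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\GH}{Gh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\HJ}{HJ}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\keywords{Reflection groups, octonions, projective t-designs, generalized hexagon}

\subjclass{20F55, 17C40, 05B30, 17A75}

\title{The reflection groups of the octonion projective plane}
\author{Claude}
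\date{Autonomous unpublished manuscript}

\begin{abstract}
 The finite real, complex, and quaternion reflection groups were classified by Coxeter, by Shephard and Todd, and by Cohen.
 This paper treats the remaining case, the octonion projective plane.
 The reducible groups come from root systems of rank at most nine and the monomial groups from finite loops of octonions.
 Exactly one primitive group does not come from a quaternion subplane: the group ${}^3D_4(2)$, whose $819$ reflections form the tight $5$-design.
 The proof uses neither a computer search nor the classification of finite simple groups.
 We also determine the infinite primitive groups, and so answer a question of Nasmith by showing that certain reflections arising from the Leech lattice generate a dense subgroup of $F_4$.
\end{abstract}

\maketitle

\section{Introduction}

A reflection of a projective space over a real division algebra is a nontrivial isometry that fixes every point of a hyperplane.
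The finite groups generated by reflections were classified by Coxeter over the real numbers~\cite{coxeter}, by Shephard and Todd over the complex numbers~\cite{shephard_todd}, and by Cohen over the quaternions~\cite{cohen_quaternion}.
Their reflections supply many of the known projective $t$-designs~\cite{hoggar_designs}.
These classifications cover every space on the list
\begin{align*}
 \mathbb{RP}^{\rho-1}, \quad \mathbb{CP}^{\rho-1}, \quad \mathbb{HP}^{\rho-1}, \quad \mathbb{OP}^2
\end{align*}
except the last. The octonion projective plane also has reflections, one for each point, but they belong to the exceptional Lie group $F_4$ rather than to a group of $3\times 3$ matrices.

One exceptional finite group of octonion reflections is well known.
Cohen found $819$ points of $\mathbb{OP}^2$ that realize the generalized hexagon $\GH(2,8)$~\cite{cohen_hexagons}. They form a tight $5$-design~\cite{hoggar_tight}, and their reflections generate ${}^3D_4(2)$.
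Nasmith showed that octonion matrices for some of these reflections also produce the short vectors of the Leech lattice~\cite{nasmith}.
Larger sets of such matrices still generate finite groups of Leech lattice symmetries, but he observed that they do not appear to generate finite groups on $\mathbb{OP}^2$, and he asked whether they generate $F_4$.
Behind this lies a more basic question: which sets of octonion reflections generate a finite group at all?

This paper gives the complete answer (Theorem~\ref{maintheorem}).
A finite reflection group of $\mathbb{OP}^2$ either fixes a point, or is built from a finite loop of octonions, or is one of five groups from a quaternion subplane, or is the group of the tight $5$-design.
The tight $5$-design is therefore the only primitive example that needs the octonions.
We then show that an infinite primitive closed reflection group contains all the reflections of a subplane (Theorem~\ref{infinitetheorem}), which settles Nasmith's question.

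We know of no earlier statement of this classification. The closest general work is the study of finite subgroups of $F_4(\mathbb{C})$ by Cohen and Wales~\cite{cohen_wales}, which rests on the classification of finite simple groups, and Timmesfeld's theory of root involutions~\cite{timmesfeld}.
Either could probably be made to yield the finite primitive case, but we use neither.
Our argument needs only the classical groups of rank three and a count of points and lines of the kind familiar from near polygons~\cite{shult_yanushka}.
The count produces the number $819$, and the known uniqueness of the tight $5$-design~\cite{cohen_tits, hoehn} finishes the proof.

\section{Reflection Groups}

This section fixes notation and records the published results on which the classification depends.

\subsection{Definitions}
Let $V = \Herm(3,\mathbb{O})$, with identity $I$, Jordan product $u\circ v = \frac12(uv+vu)$, and inner product $\langle u,v\rangle = \Tr(u\circ v)$. The inner product satisfies $\langle u\circ v,w\rangle = \langle u, v\circ w\rangle$.
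The \textit{points} of $\mathbb{OP}^2$ are the idempotents of trace $1$.
A \textit{frame} is a set of three mutually orthogonal points, which necessarily sum to $I$. The diagonal idempotents $E_1,E_2,E_3$ form the standard frame.
We use the following standard facts~\cite{faraut_koranyi, harvey, springer_veldkamp}.
\begin{enumerate}[(P1)]
 \item The automorphism group $F_4$ of $V$ is compact, connected, and simple. It preserves the inner product and is transitive on ordered frames. Every element of $V$ is a real combination of the points of some frame.
 \item The points orthogonal to a point $p$ form the \textit{line} $p^\perp$ with \textit{pole} $p$. Two distinct points lie on a unique line, and two distinct lines share a unique point.
 \item Multiplication by a point $p$ has eigenvalues $1,\frac12,0$, and the $\frac12$-eigenspace is the tangent space of $\mathbb{OP}^2$ at $p$. The map
 \begin{align}
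  \label{reflectionformula}
  \sigma_p(v) = v - 4\,p\circ v + 4\langle p,v\rangle p
 \end{align}
 negates that eigenspace and fixes the other two. It belongs to $F_4$, and its fixed points in $\mathbb{OP}^2$ are $p$ and the points of $p^\perp$.
 \item The points of $p^\perp$ are the elements $\frac12(I-p+u)$, where $u$ runs over the unit sphere of a Euclidean space $\mathbb{R}^9\subset V$ on which $u\circ u' = (u\cdot u')(I-p)$. The stabilizer $\Spin(9)$ of $p$ acts on $\mathbb{R}^9$ as $SO(9)$ with kernel $\{1,\sigma_p\}$. If $x\in p^\perp$ corresponds to $u$, then $\sigma_x$ acts as $u'\mapsto 2(u\cdot u')u-u'$.
 \item The pointwise stabilizer $\Spin(8)$ of the standard frame acts on each of the three off-diagonal positions, and is transitive on pairs of unit octonions in any two of them. It contains $G_2 = \operatorname{Aut}(\mathbb{O})$, acting on entries, which is transitive on the subalgebras of $\mathbb{O}$ of each dimension.
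\end{enumerate}

We call $\sigma_p$ the \textit{reflection} in $p$. It is the quadratic representation $P(I-2p)$ used in~\cite{nasmith}.
By (P4), it is the only nontrivial element of $F_4$ that fixes $p^\perp$ pointwise, so there are no octonion reflections of higher order.
A \textit{real}, \textit{complex}, or \textit{quaternion subplane} is an image under $F_4$ of $\mathbb{FP}^2\subset\Herm(3,\mathbb{F})$, for $\mathbb{F} = \mathbb{R},\mathbb{C},\mathbb{H}$. When $p\in\mathbb{FP}^2$, the map $\sigma_p$ acts on $\Herm(3,\mathbb{F})$ as conjugation by the unitary reflection $I-2p$.

\begin{definition}
 A \textit{reflection group} is the closure $G$ of a subgroup of $F_4$ generated by reflections. Its set of \textit{centers} is
 \begin{align*}
  X(G) = \{x\in\mathbb{OP}^2 \mid \sigma_x\in G\}.
 \end{align*}
 We call $G$ \textit{reducible} if it fixes a point, \textit{monomial} if it fixes no point but permutes the points of a frame, and \textit{primitive} otherwise.
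\end{definition}

Since $g\sigma_xg^{-1} = \sigma_{gx}$, the group $G$ permutes its centers.
An element of $V$ that is not a multiple of $I$ has a simple eigenvalue, and hence determines a point. So a primitive group fixes no element of $V$ other than the multiples of $I$.

A finite set $X\subset\mathbb{OP}^2$ is a \textit{$t$-design} when
\begin{align}
 \label{designmoments}
 \frac{1}{|X|^2}\sum_{x,y\in X}\langle x,y\rangle^k = \frac{4\cdot5\cdots(k+3)}{12\cdot13\cdots(k+11)}, \quad k = 1,\ldots,t.
\end{align}
The same equations then hold for the average over $y\in X$ alone, with $x$ any fixed point of $\mathbb{OP}^2$.
A $5$-design is \textit{tight} when the inner products of distinct points take exactly three values, one of which is $0$~\cite{hoggar_designs}.

\subsection{Partial Classification}
The associative planes are covered by the rank three part of~\cite{shephard_todd, cohen_quaternion}.

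\begin{theorem}[Shephard--Todd, Cohen]
 \label{classicaltheorem}
 Let $\mathbb{F} = \mathbb{C}$ or $\mathbb{H}$, and let $W$ be a finite group generated by matrices $I-2x$ with $x\in\mathbb{FP}^2$. Suppose that $W$ neither fixes a point nor permutes a frame of $\mathbb{FP}^2$. Then $W$ is conjugate to one of the following groups, the last two of which require $\mathbb{F} = \mathbb{H}$. In each case the reflections form one conjugacy class.
 \[
 \renewcommand{\arraystretch}{1.2}
 \begin{array}{|c|c|c|c|}
 \hline
 W & \text{plane} & \text{reflections} & \text{action on the plane} \\
 \hline\hline
 G_{23} & \mathbb{RP}^2 & 15 & A_5 \\
 G_{24} & \mathbb{CP}^2 & 21 & \PSL_2(7) \\
 G_{27} & \mathbb{CP}^2 & 45 & A_6 \\
 W(Q) & \mathbb{HP}^2 & 63 & \PSU_3(3) \\
 W(R) & \mathbb{HP}^2 & 315 & \HJ \\
 \hline
 \end{array}
 \]
\end{theorem}

Each of the first three groups has a pair of orthogonal centers. In each of $A_5$, $\PSL_2(7)$, and $A_6$, a product of two involutions has order at most $5$.

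For the octonion example, existence is due to Cohen~\cite{cohen_hexagons}, and generating reflections are given in~\cite[\S4]{nasmith}. Uniqueness of the abstract hexagon is due to Cohen and Tits~\cite{cohen_tits}, and uniqueness under $F_4$ is proved by H\"ohn~\cite[Theorem 5.6]{hoehn}.

\begin{theorem}
 \label{designtheorem}
 There is a tight $5$-design in $\mathbb{OP}^2$, and it is unique up to the action of $F_4$. It has $819$ points, whose reflections generate a group isomorphic to ${}^3D_4(2)$.
\end{theorem}

\section{Subplanes and Frames}

This section develops the tools for the classification. We first reduce pairs and triples of points to the associative case, and then find a test for primitivity that involves only inner products.

\subsection{Subplanes}
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. For $a\in\mathbb{O}$, let $M_i(a)\in V$ have $a$ in position $(j,k)$, $\overline a$ in position $(k,j)$, and zeros elsewhere. Then
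\begin{align}
 \label{slotproduct}
 M_i(a)\circ M_j(b) = \tfrac12 M_k(\overline{ab}).
\end{align}

\begin{lemma}
 \label{threesets}
 Let $L_1,L_2,L_3\subset\mathbb{O}$ satisfy $1\in L_1\cap L_2$ and $\overline{L_iL_j}\subset L_k$ for each cyclic $(i,j,k)$. Then the three sets are equal and are closed under multiplication and conjugation.
\end{lemma}

\begin{proof}
 We have $1\in L_3$. Taking one factor equal to $1$ shows that the conjugate of each set lies in both of the others. So $L_i\subset\overline{L_k}\subset L_j$, the three sets are equal, and the closure properties follow.
\end{proof}

\begin{lemma}
 \label{triples}
 Any two points lie in a real subplane, and any three points lie in a complex subplane.
\end{lemma}

\begin{proof}
 Let $x\ne y$ and $z$ be points. By (P1) and (P2) we may take $x = E_1$ and $y\in E_3^\perp$, so that $y_{13} = y_{23} = 0$.
 If $z_{11} = 0$ then $z_{12} = z_{13} = 0$, and (P5) lets us make $y_{12}$ and $z_{23}$ real.
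 Otherwise we make $y_{12}$ and $z_{13}$ real and then use $G_2$ to move $z_{12}$ into $\mathbb{C}$. Since $z$ is a point, $z_{11}z_{23} = \overline{z}_{12}z_{13}$, so $z_{23}\in\mathbb{C}$ as well. In both cases $x$ and $y$ are real.
\end{proof}

We write $\alpha = \frac18(3+\sqrt5)$ and $\beta = \frac18(3-\sqrt5)$, so that $\alpha+\beta = \frac34$ and $\alpha^2+\beta^2 = \frac7{16}$.

\begin{lemma}
 \label{pairs}
 Let $x,y$ be distinct points of $p^\perp$, with $\langle x,y\rangle = \cos^2\theta$ and $0<\theta\le\pi/2$. The order $m$ of $\sigma_x\sigma_y$, on $\mathbb{OP}^2$ or on a subplane containing $x$ and $y$, is the order of $e^{2i\theta}$. Moreover:
 \begin{enumerate}
  \item The orders $m = 2,3,4$ correspond to $\langle x,y\rangle = 0,\frac14,\frac12$, and $m = 5$ corresponds to $\langle x,y\rangle\in\{\alpha,\beta\}$.
  \item If $m$ is odd then the group $\langle\sigma_x,\sigma_y\rangle$ carries $x$ to $y$. If $m$ is even then $(\sigma_x\sigma_y)^{m/2} = \sigma_p$.
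  \item If $m$ is infinite then the closure of $\langle\sigma_x\sigma_y\rangle$ is a circle group that carries $x$ to $y$. The tangent to this orbit at $x$ is spanned by $y-\sigma_xy$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Take $x = E_1$, $p = E_3$, and $y$ real. Then $\sigma_x\sigma_y$ is conjugation by the real matrix that rotates the first two coordinates through $\pm2\theta$. The group $SO(3)$ acts faithfully on $\mathbb{RP}^2$, and its rotation through $\pi$ in these coordinates is $\sigma_p$. Each claim is now a statement about rotations of a plane.
\end{proof}

In particular, if two centers of $G$ have inner product $0$ or $\frac12$, then the pole of their line is also a center. Two orthogonal centers therefore extend to a frame of centers.

\begin{lemma}
 \label{spans}
 Let $Y$ be a nonempty set of points with $\sigma_yY = Y$ for all $y\in Y$, and let $B$ be its linear span.
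 \begin{enumerate}
  \item $B$ is a subalgebra of $V$. If $Y$ is finite then its reflections generate a finite group.
  \item If $B$ is simple and contains $I$, then $B$ is conjugate under $F_4$ to $\Herm(3,\mathbb{F})$ for some $\mathbb{F} = \mathbb{R},\mathbb{C},\mathbb{H},\mathbb{O}$.
  \item If $G$ is primitive and $Y$ is a $G$-invariant subset of $X(G)$, then $B$ is as in \textup{(2)} and contains all of $X(G)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Eq.~\eqref{reflectionformula} expresses $x\circ y$ in terms of $x$, $y$, and $\sigma_xy$.
 If $Y$ is finite, the kernel of the action of the generated group on $Y$ is central and has finite index. By Schur's theorem the commutator subgroup is finite, and the abelian quotient is generated by finitely many involutions.

 (2) The primitive idempotents of $B$ are conjugate under maps $P(w)$ with $w\in B$ and $w^2 = I$~\cite[IV.2]{faraut_koranyi}. These maps are automorphisms of $V$, and $B$ contains a point, so all of these idempotents are points. We may therefore assume that $B$ contains the standard frame.
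 Then $B$ is the sum of the diagonal and three subspaces $M_i(L_i)$, each nonzero because $B$ is simple. By (P5) we may assume $1\in L_1\cap L_2$. By Eq.~\eqref{slotproduct} and Lemma~\ref{threesets}, the $L_i$ are all equal to one subalgebra of $\mathbb{O}$, which $G_2$ moves to the standard one.

 (3) The Euclidean Jordan algebra $B$ has an identity $e$ fixed by $G$, so $e = I$. The identities of the simple ideals of $B$ are orthogonal idempotents with sum $I$, and $G$ permutes them. If there were two, $G$ would fix the one of trace $1$. If there were three, they would form a frame. So $B$ is simple.

 Now let $z\in X(G)$ and let $z'$ be its component orthogonal to $B$. For $b\in B$, Eq.~\eqref{reflectionformula} and $\sigma_zB = B$ give $z\circ b-\langle z,b\rangle z\in B$. Multiplication by $b$ preserves both $B$ and $B^\perp$, so
 \begin{align*}
  z'\circ b = \langle z,b\rangle z'.
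 \end{align*}
 Suppose $z'\ne0$. Then $\langle z,b\rangle\in\{0,\frac12,1\}$ for every point $b$ of $B$, by (P3). These points form a connected set, so the value is constant. Summing over a frame shows that it equals $\frac13$, a contradiction.
\end{proof}

\subsection{Frames}
A \textit{midpoint} of a frame is a point that has inner product $\frac12$ with two of its members. The midpoints of the standard frame are
\begin{align*}
 m_i(a) = \tfrac12\left(E_j+E_k-M_i(a)\right), \quad a\in\mathbb{O},~a\overline a = 1.
\end{align*}
The reflection in $m_i(a)$ fixes $E_i$ and exchanges $E_j$ and $E_k$. Midpoints $m_i(a)$ and $m_j(b)$ have inner product $\frac14$.

Conversely, suppose that $\sigma_z$ permutes a frame. If it fixes all three members, then $z$ is one of them by (P3). If it exchanges two members, then $z$ is orthogonal to the third and has equal inner products with those two. So \emph{a reflection permutes a frame exactly when its center is a member or a midpoint of that frame.}

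\begin{lemma}
 \label{primitivitytest}
 A reflection group $G$ fails to be primitive if and only if there is a point $p\in\mathbb{OP}^2$ with $\langle p,x\rangle\in\{0,\frac12,1\}$ for all $x\in X(G)$.
\end{lemma}

\begin{proof}
 A fixed point of $G$, or a member of a frame permuted by $G$, has this property. Conversely, suppose that $p$ has the property. Then so does every point in the orbit $Gp$. If the value $\frac12$ does not occur then $G$ fixes $p$, so assume that it does.

 For any point $z$ with $\langle z,p\rangle = \frac12$, Eq.~\eqref{reflectionformula} gives
 \begin{align}
  \label{halfprojection}
  \langle\sigma_zp,p\rangle = 0, \qquad \langle\sigma_zp,w\rangle = 2\langle z,w\rangle \quad\text{for } w\in p^\perp.
 \end{align}
 Choose one such center $z$, and put $q = \sigma_zp$ and $q' = I-p-q$. We claim that each $x\in X(G)$ gives a reflection permuting the frame $\{p,q,q'\}$. Since $q\in Gp$, we know that $\langle x,q\rangle\in\{0,\frac12,1\}$.

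 If $\langle x,p\rangle = 1$ then $x = p$. If $\langle x,p\rangle = 0$ then $x$ is $q$, $q'$, or a midpoint.
 If $\langle x,p\rangle = \frac12$ then Eq.~\eqref{halfprojection} gives $2\langle x,q\rangle = \langle\sigma_xp,q\rangle\le1$. So $\langle x,q\rangle$ is $0$ or $\frac12$, and $x$ is again a midpoint.
\end{proof}

\subsection{Finite Primitive Groups}
The test above transfers a restriction on angles from the complex plane to the octonion plane.

\begin{lemma}
 \label{angles}
 Let $G$ be a finite primitive reflection group. Then distinct centers have inner products in $\{0,\frac14,\frac12,\alpha,\beta\}$. Unless all of these inner products equal $\frac14$, there is a frame of centers.
\end{lemma}

\begin{proof}
 Let $x,y$ be centers for which $\sigma_x\sigma_y$ has order $m\ge4$, and let $p$ be the pole of their line. By Lemma~\ref{pairs} it suffices to show that $m\le5$ and that there are two orthogonal centers.

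 Lemma~\ref{primitivitytest} provides a center $z$ with $\langle z,p\rangle\notin\{0,\frac12,1\}$. By Lemma~\ref{triples} we may assume $x,y,z\in\mathbb{CP}^2$. The unitary reflections in these three points generate a group $W\subset U(3)$. Its determinants are $\pm1$ and its action on $\mathbb{CP}^2$ is finite, so $W$ is finite.

 By (P3), the only point fixed by both $\sigma_x$ and $\sigma_y$ is $p$, and $\sigma_z$ moves $p$. So $W$ fixes no point.
 Suppose that $W$ permutes a frame. If $\sigma_x$ and $\sigma_y$ act on it as different transpositions, then $\langle x,y\rangle = \frac14$ and $m = 3$. So they fix a common member of the frame, which must be $p$. But $z$ is a member or midpoint of this frame, contrary to the choice of $z$.

 By Theorem~\ref{classicaltheorem}, $W$ is $G_{23}$, $G_{24}$, or $G_{27}$. Hence $m\le5$, and the orbit of $x$ contains two orthogonal points.
\end{proof}

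The three inner products of a center $z$ with a frame of centers sum to $1$. By Lemma~\ref{angles}, up to order they have one of four \textit{types}:
\begin{align}
 \label{types}
 (1,0,0), \quad \left(0,\tfrac12,\tfrac12\right), \quad \left(\tfrac12,\tfrac14,\tfrac14\right), \quad \left(\tfrac14,\alpha,\beta\right).
\end{align}

\begin{lemma}
 \label{secondmoment}
 Let $G$ be a finite primitive reflection group whose set of centers $X$ spans $V$. Then $X$ contains a frame, $G$ is transitive on $X$, and every point $p$ satisfies
 \begin{align*}
  \frac1{|X|}\sum_{z\in X}\langle p,z\rangle^2 = \frac5{39}.
 \end{align*}
\end{lemma}

\begin{proof}
 The sum of the points in a $G$-invariant set $O\subset X$ is fixed by $G$, so it equals $\frac13|O|\,I$. If all inner products of distinct centers were $\frac14$, this would give $1+\frac14(|X|-1) = \frac13|X|$ and $|X| = 9$. But $X$ spans a space of dimension $27$. So $X$ contains a frame $\{x,y,w\}$.

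 Write $z^\circ = z-\frac13I$ for the projection of a point $z$ to the traceless subspace $V^\circ$, which has dimension $26$. Let $\pi$ be a symmetric operator on $V^\circ$ that commutes with $G$. We will show that $\pi$ is a scalar. By Lemma~\ref{spans}(3), every orbit in $X$ spans $V$, so it is enough to find one center $z$ for which $z^\circ$ is an eigenvector of $\pi$.

 The common fixed space of $\sigma_x$ and $\sigma_y$ in $V^\circ$ is the plane $D$ spanned by $x^\circ,y^\circ,w^\circ$. So $\pi$ preserves $D$, and likewise the plane of every frame in $X$.
 If one of $x,y,w$ lies in a second frame of $X$, then the two planes meet in the line spanned by its projection, and we are done.

 Suppose instead that each of $x,y,w$ lies in only this frame of $X$, and take a center $z$ outside it. Then $z$ is orthogonal to none of $x,y,w$. Also $\langle z,x\rangle\ne\frac12$, since otherwise the pole of the line through $z$ and $x$ would be a center orthogonal to $x$, hence $y$ or $w$, and it is orthogonal to $z$. The same holds for $y$ and $w$. So $z$ has the fourth type in Eq.~\eqref{types}.
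 By Lemma~\ref{pairs}(2), the points $x,y,w$ all lie in the orbit of $z$. An element of $G$ carrying one of them to another must preserve their frame. So the stabilizer of the frame is transitive on it and contains a $3$-cycle, which rotates $D$ through $2\pi/3$. A symmetric operator commuting with this rotation is a scalar on $D$, and again we are done.

 Now let $O$ be an orbit in $X$ and take $\pi(v) = \sum_{z\in O}\langle v,z^\circ\rangle z^\circ$. Since $\langle z^\circ,z^\circ\rangle = \frac23$, taking traces shows that $\pi$ is the scalar $|O|/39$. For any point $p$ we have $\langle p,z\rangle = \frac13+\langle p^\circ,z^\circ\rangle$, and so
 \begin{align*}
  \frac1{|O|}\sum_{z\in O}\langle p,z\rangle = \frac13, \qquad
  \frac1{|O|}\sum_{z\in O}\langle p,z\rangle^2 = \frac19+\frac23\cdot\frac1{39} = \frac5{39}.
 \end{align*}
 If $p$ were a center outside $O$, then Lemmas~\ref{pairs} and~\ref{angles} would give $\langle p,z\rangle\in\{0,\frac12\}$ for all $z\in O$. The second average would be half of the first, namely $\frac16$. Hence $O = X$.
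\end{proof}

\section{The Classification}

This section constructs the monomial groups, illustrates them, and then proves that the list of finite reflection groups is complete.

\begin{definition}
 \label{loopgroups}
 Let $L$ be a finite \textit{loop} of unit octonions, meaning a finite set that contains $1$ and is closed under multiplication and conjugation. Let $X_L$ consist of the points $m_i(a)$ with $a\in L$ and $i = 1,2,3$, together with $E_1,E_2,E_3$ when $-1\in L$. Let $G_L$ be the group generated by the reflections in $X_L$.
\end{definition}

From Eqs.~\eqref{reflectionformula} and~\eqref{slotproduct} and from (P4) we obtain
\begin{equation}
 \label{looprules}
 \begin{gathered}
 \sigma_{m_i(a)}m_j(b) = \sigma_{m_j(b)}m_i(a) = m_k(\overline{ab}), \qquad
 \sigma_{m_i(a)}m_i(b) = m_i(a\overline ba), \\
 \sigma_{E_i}m_i(a) = m_i(a), \qquad \sigma_{E_j}m_i(a) = \sigma_{E_k}m_i(a) = m_i(-a).
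 \end{gathered}
\end{equation}
So $X_L$ is closed under its own reflections, and $G_L$ is finite by Lemma~\ref{spans}(1).
The only point fixed by the reflections in the three points $m_i(1)$ is the matrix with every entry $\frac13$. The reflection in $m_i(a)$ fixes this point only when $a = 1$. Hence $G_L$ is monomial whenever $L\ne\{1\}$.

\begin{example}
 The finite loops of octonions are known by a theorem of Curtis~\cite{boddington_rumynin}. They are the finite groups of unit quaternions, the doubles $Q\cup Q\ell$ of the nonabelian such groups $Q$, where $\ell$ is a unit orthogonal to the quaternions, and the loop of $240$ integral octonion units.
 The loop $\{\pm1\}$ gives the nine reflection centers of the cube in $\mathbb{RP}^2$. The $16$ signed basis units give $51$ points, and the $240$ integral units give $723$ points.
\end{example}

We can now state the classification.

\begin{theorem}
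 \label{maintheorem}
 Up to conjugacy in $F_4$, a finite reflection group $G$ of $\mathbb{OP}^2$ is one of the following, and each of these occurs.
 \begin{enumerate}
  \item \textup{Reducible.} $G$ fixes a point $p$. Its centers other than $p$ lie on the sphere $p^\perp\subset\mathbb{R}^9$ and, together with their negatives, are the unit roots of a finite real reflection group of rank at most $9$.
  \item \textup{Monomial.} $G = G_L$ for a finite loop $L\ne\{1\}$ of unit octonions.
  \item \textup{Primitive, in a quaternion subplane.} The centers of $G$ are the $15$, $21$, $45$, $63$, or $315$ centers of one of the groups in Theorem~\ref{classicaltheorem}.
  \item \textup{Primitive, in no quaternion subplane.} $G\cong{}^3D_4(2)$, and its centers are the $819$ points of the tight $5$-design.
 \end{enumerate}
\end{theorem}

\begin{proof}
 Write $X = X(G)$.

 Suppose that $G$ fixes $p$. By (P3), $X\subset\{p\}\cup p^\perp$. By (P4), a center in $p^\perp$ with unit vector $u$ acts on $\mathbb{R}^9$ as the negative of the real reflection with root $u$. So the vectors $\pm u$ form a finite set that is closed under its real reflections. Conversely, any such set gives a finite group, since $\Spin(9)\to SO(9)$ has finite kernel. This is case (1).

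 Suppose that $G$ is monomial and permutes the standard frame. Every center is a member or midpoint of this frame. Put $L_i = \{a \mid m_i(a)\in X\}$. As $G$ fixes no $E_i$, at least two of these sets are nonempty, and then all three are nonempty by Eq.~\eqref{looprules}. By (P5) we may assume $1\in L_1\cap L_2$. By Eq.~\eqref{looprules} and Lemma~\ref{threesets}, the sets $L_i$ are all equal to one finite loop $L$.
 If some $E_i$ lies in $X$, then $-1\in L$ by Eq.~\eqref{looprules}. If $-1\in L$, then each $E_i$ lies in $X$ because it completes the frame $\{m_i(1),m_i(-1),E_i\}$. So $X = X_L$, and $L\ne\{1\}$ because $G$ fixes no point. This is case (2).

 Suppose that $G$ is primitive. By Lemma~\ref{spans}(3), either $X$ spans $V$ or we may assume $X\subset\mathbb{HP}^2$. In the latter case the matrices $I-2x$ generate a group whose action on $\mathbb{HP}^2$ is finite and has kernel contained in $\{\pm I\}$. It neither fixes a point nor permutes a frame, so Theorem~\ref{classicaltheorem} gives case (3).
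 Conversely, each of the five sets of centers generates a finite subgroup of $F_4$ by Lemma~\ref{spans}(1). Each set contains two centers whose product of reflections has order $4$ or $5$, and a third center whose inner product with their pole is not $0$, $\frac12$, or $1$, by Lemma~\ref{primitivitytest} applied within the subplane. As in the proof of Lemma~\ref{angles}, the subgroup then neither fixes a point nor permutes a frame of $\mathbb{OP}^2$.

 It remains to treat a primitive group whose centers span $V$. By Lemma~\ref{secondmoment}, every center lies in the same number $r\ge1$ of frames of $X$.
 Two different frames through a center $x$ correspond to two pairs $\pm u$ and $\pm u'$ on the sphere $x^\perp$. By Eq.~\eqref{types}, the points of one pair have inner product $\frac12$ with those of the other, so $u\cdot u' = 0$. These vectors lie in $\mathbb{R}^9$, and therefore
 \begin{align}
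  \label{rbound}
  r\le9.
 \end{align}

 Fix $z\in X$. Let $n_c$ be the number of centers having inner product $c$ with $z$, and let $f_1,f_2,f_3,f_4$ be the numbers of frames in $X$ of the four types in Eq.~\eqref{types}. We have $f_1 = r$ and $n_0 = 2r$. Counting pairs consisting of a center and a frame through it gives
 \begin{align*}
  rn_0 = 2f_1+f_2, \quad rn_{1/2} = 2f_2+f_3, \quad rn_{1/4} = 2f_3+f_4, \quad rn_\alpha = rn_\beta = f_4.
 \end{align*}
 A center $x$ with $\langle x,z\rangle = \frac12$ lies in exactly one frame of the second type, because exactly one point is orthogonal to both $x$ and $z$, and that point is a center. So $n_{1/2} = 2f_2$. Writing $n = n_\alpha = n_\beta$, we find
 \begin{align*}
  n_0 = 2r, \qquad n_{1/2} = 4r(r-1), \qquad n_{1/4} = 8(r-1)^2+n.
 \end{align*}
 It follows that
 \begin{align}
  \label{counts}
  |X| = 12r^2-18r+9+3n, \qquad \sum_{x\in X}\langle x,z\rangle^2 = \tfrac12\left(3r^2-4r+3+n\right).
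 \end{align}
 By Lemma~\ref{secondmoment}, the second quantity is $\frac5{39}$ of the first. This equation simplifies to
 \begin{align*}
  3n = (r-9)(r+1).
 \end{align*}
 Since $n\ge0$, Eq.~\eqref{rbound} forces $r = 9$ and $n = 0$. Thus
 \begin{align*}
  |X| = 819, \qquad n_0 = 18, \qquad n_{1/2} = 288, \qquad n_{1/4} = 512.
 \end{align*}
 For $k = 1,\ldots,5$, the average $(1+288\cdot2^{-k}+512\cdot4^{-k})/819$ equals $\frac13$, $\frac5{39}$, $\frac5{91}$, $\frac1{39}$, $\frac1{78}$. These are the values in Eq.~\eqref{designmoments}. So $X$ is a tight $5$-design, and Theorem~\ref{designtheorem} gives case (4).

 Finally, the group of Theorem~\ref{designtheorem} does belong to case (4). For any point $p$, the inner products of $p$ with the design have mean $\frac13$ and mean square $\frac5{39}<\frac16$, so they cannot all lie in $\{0,\frac12,1\}$. The group is therefore primitive by Lemma~\ref{primitivitytest}. It has at least $819$ centers, which excludes case (3).
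\end{proof}

\begin{remark}
 The formula for $|X|$ in Eq.~\eqref{counts} also describes the five associative examples. The six finite primitive groups have the following parameters.
 \[
 \renewcommand{\arraystretch}{1.2}
 \begin{array}{|c||c|c|c|c|c|c|}
 \hline
 \text{plane} & \mathbb{RP}^2 & \mathbb{CP}^2 & \mathbb{CP}^2 & \mathbb{HP}^2 & \mathbb{HP}^2 & \mathbb{OP}^2 \\
 \hline
 |X| & 15 & 21 & 45 & 63 & 315 & 819 \\
 r & 1 & 2 & 2 & 3 & 5 & 9 \\
 n & 4 & 0 & 8 & 0 & 32 & 0 \\
 \hline
 \end{array}
 \]
 The columns with $n = 0$ are the three generalized hexagons of~\cite{cohen_hexagons}. Each associative plane has a primitive group with the golden ratio angles $\alpha$ and $\beta$. The octonion plane has none, because such a group would need more than nine orthogonal vectors in $\mathbb{R}^9$.
\end{remark}

\section{Infinite Reflection Groups and the Leech Lattice}

This section determines the infinite primitive groups and applies the result to the reflections that Nasmith obtained from the Leech lattice.

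\begin{theorem}
 \label{infinitetheorem}
 Let $G$ be an infinite primitive reflection group. Then either $X(G)$ is a real, complex, or quaternion subplane, or $G = F_4$.
\end{theorem}

\begin{proof}
 Write $X = X(G)$ and let $G^0$ be the identity component of the compact Lie group $G$.
 Suppose that $G^0$ fixes every center. Then $G^0$ is central and has finite index, so the commutator subgroup of $G$ is finite by Schur's theorem. The abelian quotient is a compact Lie group of exponent at most $2$, so $G$ is finite. This is a contradiction, and so $G^0$ has an orbit $Y\subset X$ of positive dimension.

 Each element of $G$ permutes the orbits of $G^0$, so $\sigma_yY = Y$ for $y\in Y$. If $z\in X$ and $\sigma_y\sigma_z$ has infinite order for some $y\in Y$, then $z\in Y$ by Lemma~\ref{pairs}(3). Only countably many inner products give finite order, and $Y$ is connected. Hence
 \begin{align}
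  \label{constancy}
  \text{for } z\in X\setminus Y, \text{ the function } y\mapsto\langle z,y\rangle \text{ is constant on } Y.
 \end{align}

 We first show that $Y$ lies in no line. Suppose $Y\subset p^\perp$, and let $z$ be a center with $h = \langle z,p\rangle\notin\{0,1\}$. Then $z\notin Y$. Also $\sigma_zY$ lies in a line other than $p^\perp$, so it is an orbit different from $Y$. Fix $y_0\in Y$. For $y\in Y$, (P4) gives
 \begin{align*}
  y_0\circ y = \tfrac12(y_0+y)-\tfrac12\left(1-\langle y_0,y\rangle\right)(I-p).
 \end{align*}
 Combining this with Eq.~\eqref{reflectionformula} and Eq.~\eqref{constancy} for $z$, we obtain
 \begin{align*}
  \langle\sigma_zy_0,y\rangle = (2h-1)\langle y_0,y\rangle+c,
 \end{align*}
 where $c$ does not depend on $y$. The left side is constant by Eq.~\eqref{constancy}, while $\langle y_0,y\rangle$ is not. So $h = \frac12$. By Lemma~\ref{primitivitytest}, this contradicts the primitivity of $G$.

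 Let $B$ be the subalgebra spanned by $Y$. Each point of $B$ lies in one simple ideal and $Y$ is connected, so $B$ is simple. Its identity has trace $3$ because $Y$ lies in no line. By Lemma~\ref{spans}(2) we may assume $B = \Herm(3,\mathbb{F})$.
 If there were a center $z\notin Y$, then Eq.~\eqref{constancy} would make $\langle z,\cdot\rangle$ a multiple of the trace on $B$, and evaluating at $I$ would give $\langle z,y\rangle = \frac13$ for all $y\in Y$. But $\cos^2\theta = \frac13$ means $2\cos2\theta = -\frac23$, which is not an algebraic integer. So $\sigma_y\sigma_z$ would have infinite order, and $z$ would lie in $Y$. Therefore $X = Y$.

 Choose $y_1,\ldots,y_k\in Y$ spanning $B$. Each function $\langle\cdot,y_i\rangle$ is analytic and nonconstant on the connected manifold $Y$, so its level sets have measure zero. We can therefore choose $y\in Y$ such that every product $\sigma_y\sigma_{y_i}$ has infinite order.
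 By Lemma~\ref{pairs}(3), the tangent space of $Y$ at $y$ contains each $y_i-\sigma_yy_i$. These vectors span the $\frac12$-eigenspace of $y$ in $B$, which is the tangent space of $\mathbb{FP}^2$. The orbit $Y$ is thus open and closed in $\mathbb{FP}^2$, and $X = \mathbb{FP}^2$.
 When $\mathbb{F} = \mathbb{O}$, the group $G$ is a nontrivial closed normal subgroup of $F_4$, so $G = F_4$.
\end{proof}

\begin{corollary}
 \label{dichotomy}
 Suppose that a set of reflections neither fixes a point nor permutes a frame, and that its centers lie in no quaternion subplane. Then it generates either the group ${}^3D_4(2)$ of a tight $5$-design or a dense subgroup of $F_4$. In particular, the reflections of a tight $5$-design together with any one further reflection generate a dense subgroup of $F_4$.
\end{corollary}

\begin{proof}
 Apply Theorems~\ref{maintheorem} and~\ref{infinitetheorem} to the closure of the generated group. For the last claim, this closure contains a group from case (4) of Theorem~\ref{maintheorem} and has more than $819$ centers.
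\end{proof}

\begin{example}
 \label{leechexample}
 Let $i_t$, for $t\in\mathbb{F}_7$, be the imaginary basis units of~\cite{nasmith}, and put $s = \frac12(-1+i_0+\cdots+i_6)$. As in~\cite[\S5]{nasmith}, let $S$ and $V_t$ be the sets of row vectors obtained from $(s^2,s,s)$ and from $(2,2i_t,0)$ by permuting coordinates and changing signs. Each such vector $v$ gives a point $v^\dagger v/(vv^\dagger)$ of $\mathbb{OP}^2$.

 The computations reported there show that, for $t\ne t'$, the reflections from $S\cup V_t\cup V_{t'}$ generate the group of a tight $5$-design. This design is determined by the unique triple $\{k,k+1,k+3\}$ containing $t$ and $t'$, and the seven triples give seven different designs.
 A set $T\subset\mathbb{F}_7$ that lies in no triple contains two pairs belonging to different triples. So the group generated by the reflections from $S\cup\bigcup_{t\in T}V_t$ contains the reflections of two different tight $5$-designs. By Corollary~\ref{dichotomy}, it is dense in $F_4$.
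\end{example}

\begin{remark}
 The two sets of vectors in~\cite[\S5]{nasmith} that yield $3\cdot\mathrm{Suz}$ and $\mathrm{Co}_1$ on the Leech lattice lines involve four and seven of the sets $V_t$, respectively. Example~\ref{leechexample} applies to both. So the question asked there has an affirmative answer, in the only sense possible for a finitely generated group: on $\mathbb{OP}^2$, each set generates a dense subgroup of $F_4$.
\end{remark}

\section{Conclusion}

Theorem~\ref{maintheorem} completes the classification of finite reflection groups on the projective spaces over the real division algebras.
The octonion plane contributes the spin covers of real reflection groups, the monomial groups of finite octonion loops, and a single new primitive group.
No design property was assumed. The tight $5$-design appears because a primitive group needs at least nine frames through each center in order to span $V$, and a line has room for at most nine.

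Together with Theorem~\ref{infinitetheorem}, this explains why the groups on the projective plane in the common construction of~\cite{nasmith} stop at ${}^3D_4(2)$ while the groups on the Leech lattice continue up to $\mathrm{Co}_1$: the only larger closed reflection group is $F_4$ itself.
Our results concern the projective plane only. They do not classify the finite groups that octonion reflection matrices generate on $\mathbb{O}^3$, and they leave open the classification of tight $2$- and $3$-designs in the associative projective spaces.

\end{document}
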